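\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cS}{\mathscr S}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
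\newcommand{\id}{\mathrm{id}}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{H\"ormander's theorem for parabolic SPDEs:\\
no Jacobian bounds, and brackets at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove H\"ormander's theorem for semilinear parabolic SPDEs driven by finitely many
Brownian motions. The drift may have any order below that of the linear part, and the noise
may be nonlinear, unbounded or of transport type. Finite-dimensional projections of the
solution have densities without any integrability assumption, and they have smooth densities
without any assumption on the Jacobian. Examples show that neither of the two remaining
moment conditions can be omitted.

For noise that loses no regularity, we also determine when it is enough, as in finite
dimensions, to impose the bracket condition at the starting point alone. This yields densities
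if the drift has at most half the order of the linear part, and it fails to do so for every
larger order.\\[.5em]
\textbf{Keywords:} H\"ormander's condition, Malliavin calculus, transport noise, backward uniqueness.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks which hypotheses are really needed in H\"ormander's theorem for parabolic
SPDEs. For additive noise, the non-degeneracy of the Malliavin matrix was established in
\cite{MP06,HM06,BM07,HM11}. Gerasimovi\v cs and Hairer \cite{GH19} extended it to
multiplicative noise. We enlarge their class of equations, remove their assumptions on the
Jacobian, and decide when the bracket condition can be imposed at just one point.

We study the Stratonovich equation
\begin{equation}\label{e:SPDE}
du_t=Lu_t\,dt+N(u_t)\,dt+\sum_{i=1}^dF_i(u_t)\circ dB^i_t\;,\qquad u_0\in\HH\;,
\end{equation}
on a real separable Hilbert space $\HH$, where $L\le-1$ is selfadjoint, $B$ is a standard
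Brownian motion and $u_0$ is deterministic. Assumption~\ref{ass} below allows the drift to lose
$\delta<1$ powers of $L$. It also allows $F_i(u)=G_iu+\hat F_i(u)$, where $\hat F_i$ loses
$\sigma<\frac12$ powers of $L$ and $G_i$ is a linear operator of transport type, which loses
$\frac12$. The solution exists up to an explosion time $\tau$, and for $0<t<\tau$ it belongs to
$\HH_\infty=\bigcap_n\mathrm{Dom}(L^n)$.

Put $F_0=L+N$ and $[A,F]=DF\,A-DA\,F$, and define
\[
\cA_0=\{F_1,\dots,F_d\}\;,\qquad
\cA_{k+1}=\cA_k\cup\{[A,F_i]:A\in\cA_k,\ 0\le i\le d\}\;.
\]
For $u\in\HH_\infty$, let $\VV(u)$ be the linear span of all $A(u)$ with $A\in\bigcup_k\cA_k$.
H\"ormander's condition holds at $u$ if $\VV(u)$ is dense in $\HH$. Writing $J_{t,s}$ for the
Jacobian of \eqref{e:SPDE}, we compare the two quadratic forms
\[
Q_k(u,\varphi)=\sum_{A\in\cA_k}\scal{A(u),\varphi}^2\;,\qquad
\scal{\cM_T\varphi,\varphi}=\sum_{i=1}^d\int_0^T\scal{J_{T,s}F_i(u_s),\varphi}^2\,ds\;.
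\]
The second is the Malliavin matrix. Throughout, $T>0$ and $\Pi$ is an orthogonal projection of
finite rank. Our first result is the following.

\begin{mthm}[H\"ormander's theorem]\label{thm:A}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(a)] Almost surely on $\{T<\tau\}$, every $\varphi$ with $\scal{\cM_T\varphi,\varphi}=0$
is orthogonal to $\VV(u_T)$. The law of $\Pi u_T$, restricted to the event
$\{T<\tau,\ \Pi\VV(u_T)=\Pi\HH\}$, is absolutely continuous.
\item[(b)] Let $\cS$ be a set of unit vectors, let $k\ge0$, and set
$\Lambda=\inf_{\varphi\in\cS}Q_k(u_T,\varphi)$. Suppose that $T<\tau$ almost surely and that
$\sup_{t\le T}\|u_t\|$ and $\Lambda^{-1}$ have moments of all orders. Then, for every $p\ge1$,
\begin{equation}\label{e:main}
\Prob\Big(\inf_{\varphi\in\cS}\scal{\cM_T\varphi,\varphi}\le\eps\Big)\le C_p\,\eps^p\;.
\end{equation}
If $\cS$ contains the unit sphere of $\Pi\HH$, then $\Pi u_T$ has a density in the Schwartz class.
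\end{enumerate}
\end{mthm}

The theorem of \cite{GH19} concerns $\cS=\{\|\varphi\|=1,\ \|\Pi\varphi\|\ge a\}$ and requires
$\delta<\frac23$, $\sigma=0$ and $G_i=0$. In addition to the two moment conditions in (b), it
requires all moments of the Jacobian. Its precise version \cite[Sec.~8]{GH19} requires all
moments of controlled rough path norms of the solution and of the adjoint Jacobian, and these
are left unverified in the examples there. Later work enlarged the rough solution theory
\cite{GHN21} and obtained integrable bounds under growth restrictions on the coefficients
\cite{GVR23,BGV25}. Theorem~\ref{thm:A} needs no such bounds. In Section~\ref{sec:ex} it gives
unconditional results for the Ginzburg--Landau example of \cite{GH19} and for the
Navier--Stokes equations with transport noise.

In finite dimensions one expects more, since the bracket condition is needed only at $u_0$. For
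SPDEs this is known when $L$ generates a group \cite{BT05}. For analytic semigroups and
fractional noise it is known under algebraic constraints linking the vector fields to the range
of the semigroup \cite{NO19}. We prove it with no structural condition.

\begin{mthm}\label{thm:B}
Let Assumption~\ref{ass} hold with $G_i=0$, $\sigma=0$ and $\delta\le\frac12$. Suppose that
H\"ormander's condition holds at $u_0\in\HH_\infty$. Then, almost surely on $\{T<\tau\}$, the
operator $\cM_T$ has dense range. For every $\Pi$, the law of $\Pi u_T$ restricted to
$\{T<\tau\}$ is absolutely continuous.
\end{mthm}

The threshold $\frac12$ is exact, and the moment conditions in Theorem~\ref{thm:A}(b) cannot be
omitted.

\begin{mthm}\label{thm:C}
In each of the following cases there are $T>0$, a projection $\Pi$ of rank one, and an equation
with the stated properties. The equation satisfies Assumption~\ref{ass} with $G_i=0$ and
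$\sigma=0$, it has global solutions, and $L$ has compact resolvent.
\begin{enumerate}
\item[(a)] The exponent $\delta\in(\frac12,1)$ is prescribed, H\"ormander's condition holds at
$u_0=0$, and the law of $\Pi u_T$ has an atom.
\item[(b)] All derivatives of $N,F_i\colon\HH\to\HH$ are bounded, $\sup_{t\le T}\|u_t\|$ has all
moments, H\"ormander's condition holds at every point, and the density of $\Pi u_T$ is unbounded.
\item[(c)] One has $Q_0(u,\varphi)=\|\varphi\|^2$ for all $u$ and $\varphi$, and the density of
$\Pi u_T$ is unbounded.
\end{enumerate}
\end{mthm}

In finite dimensions, the hypotheses of (b) imply a smooth density with rapid decay
\cite{KS85,Nor86}. The literal analogue of the classical theorem is therefore false for SPDEs.

The usual obstacle in this subject is that $s\mapsto J_{T,s}F_i(u_s)$ is not adapted. It was
overcome with Wiener polynomials in \cite{HM11} and with rough paths in \cite{GH19}. We fix $s$
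and let the other time vary. The process $t\mapsto J_{t,s}F_i(u_s)$ is adapted, and It\^o
calculus shows that
\[
J_{T,s}F_i(u_s)=\sum_{|w|\le n}A_{i,w}(u_T)\,I_w(s,T)+O\big((T-s)^{(n-1)/2}\big)\;,
\]
where the $A_{i,w}$ are brackets and the $I_w$ are iterated integrals of $B$. The remainder is
small in $\HH$, so no uniformity in $\varphi$ is lost. Expansions in iterated integrals go back to
Kusuoka and Stroock \cite{KS85,Kus03}. One of them, obtained by rough integration, was recently
used for the primitive equations in \cite{LLL26}.

On the event $\sup_t\|u_t\|<M$ we use only the noise in a final time interval whose length is a
negative power of $M$. There the Jacobian is of order one, and all other quantities are
polynomial in $M$. To obtain smoothness, we take $M$ to be a small power of the Fourier variable.
Balancing a short final interval against the Fourier variable is an idea we take from
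\cite{FP10}. Localisation also replaces Jacobian moments in the ergodicity proof of
\cite{PSR26}.

For Theorem~\ref{thm:B} we need $J_{T,0}$ to have dense range. This is backward uniqueness for
the adjoint equation, which is not adapted. The It\^o argument of \cite{BN08} therefore does not
apply, and the rescaling of \cite{BR16} requires noise of a special form. We prove a discrete,
pathwise version of the logarithmic convexity estimates of \cite{AN67,BT73}. It requires only
that $J_{t+h,t}-e^{hL}$ be of order $\sqrt{h\log(1/h)}$, which is L\'evy's modulus of continuity.
Theorem~\ref{thm:C}(a) uses the gluing method of Pli\'s \cite{Pli63} and Miller \cite{Mil74},
together with Jordan blocks that keep the coefficients smooth.

Our results are confined to Brownian noise, whereas the bound on $\cM_T$ in \cite[Sec.~8]{GH19}
allows other Gaussian rough paths. We do not know whether Theorem~\ref{thm:B} extends to
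transport noise or to some $\sigma>0$.

\medskip
\noindent\textit{Outline of the article:}
Section~\ref{sec:prelim} contains the assumptions and the a priori estimates. The expansion is
proved in Section~\ref{sec:taylor}, and Section~\ref{sec:spectral} deduces Theorem~\ref{thm:A}
from it. Sections~\ref{sec:back} and~\ref{sec:counter} prove Theorems~\ref{thm:B}
and~\ref{thm:C}. Applications are given in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interpolation spaces and assumptions}

Let $S_t=e^{tL}$. For $\alpha\in\R$, let $\HH_\alpha$ be the interpolation space with norm
$\|x\|_\alpha=\|(-L)^\alpha x\|$. For random variables we write
$|X|_{p,\alpha}=(\E\|X\|_\alpha^p)^{1/p}$. The Brownian filtration is $(\FF_t)$.

\begin{defn}
A map $A$ belongs to $\PP_\beta$ if, for every $\alpha\ge0$, it is smooth from $\HH_\alpha$ to
$\HH_{\alpha-\beta}$, and $A$ and each of its derivatives grow at most polynomially.
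\end{defn}

\begin{ass}\label{ass}
There are $\sigma\in[0,\frac12)$ and $\delta\in[0,1)$ with the following properties.
\begin{enumerate}
\item[(1)] $F_i(u)=G_iu+\hat F_i(u)$ with $\hat F_i\in\PP_\sigma$. For every $\alpha\in\R$, the
linear operator $G_i$ is bounded from $\HH_{\alpha+1/2}$ to $\HH_\alpha$, and
$|\scal{G_ix,x}_\alpha|\le C_\alpha\|x\|_\alpha^2$ for $x\in\HH_\infty$.
\item[(2)] The map $\hat N=N+\frac12\sum_{i\ge1}(DF_i\,F_i-G_i^2)$ extends from $\HH_\infty$ to an
element of $\PP_\delta$.
\end{enumerate}
\end{ass}

If $G_i=0$ and $\sigma=0$, then (2) just says that $N\in\PP_\delta$. With
$\hat L=L+\frac12\sum_iG_i^2$, we interpret \eqref{e:SPDE} as the It\^o equation
\begin{equation}\label{e:Ito}
du=\big(\hat Lu+\hat N(u)\big)dt+\sum_{i=1}^d\big(G_iu+\hat F_i(u)\big)dB^i\;.
\end{equation}
Each of $F_0,\dots,F_d$ has the following property: for every $\alpha$ there is a $\beta$ such
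that it is smooth from $\HH_\beta$ to $\HH_\alpha$, with all derivatives of polynomial growth.
Brackets preserve this property. In the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} we
increase $\sigma$ or $\delta$ so that $\delta=\sigma+\frac12$, and we set
$\nu=\frac12(\frac12-\sigma)>0$.

\subsection{Linear equations}

\begin{lem}\label{lem:lin}
Let $\alpha\in\R$ and $p\ge2$. Let $x\in L^p(\Omega;\HH_\alpha)$ be $\FF_s$-measurable, and let
$f,g_i$ be progressively measurable with
\[
\Theta=\sup_t\Big(|f_t|_{p,\alpha-\delta}+\sum_i|g_{i,t}|_{p,\alpha-\sigma}\Big)<\infty\;.
\]
Then the equation $dv=(\hat Lv+f)dt+\sum_i(G_iv+g_i)dB^i$, $v_s=x$, has a unique solution on
$[s,T]$. It can be written as $v=v^0+v^1$, where for every $\beta\ge0$
\[
|v^0_t|_{p,\alpha+\beta}\lesssim(t-s)^{-\beta}|x|_{p,\alpha}\;,\qquad
|v^1_t|_{p,\alpha+\nu}\lesssim(t-s)^\nu\,\Theta\;.
\]
If $p$ is large enough, $v$ has continuous paths in $\HH_\alpha$.
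\end{lem}

\begin{proof}
Polarisation gives
$|\scal{G_ix,y}_a+\scal{x,G_iy}_a|\lesssim\|x\|_a\|y\|_a$ for every $a\in\R$. Taking $y=G_ix$,
we obtain
\begin{equation}\label{e:coercive}
2\scal{\hat Lx,x}_a+\sum_i\|G_ix\|_a^2\le-\|x\|_{a+1/2}^2+C\|x\|_a^2\;.
\end{equation}
The equation is thus well posed in the variational sense \cite{KR81}, with solutions continuous
in $\HH_a$ whenever the right hand side of \eqref{e:energy} below is finite. In It\^o's formula
for $\|v\|_a^2$, the martingale integrands are bounded by $C\|v\|_a(\|v\|_a+\|g_i\|_a)$. The
Burkholder--Davis--Gundy, Gronwall and Minkowski inequalities then give
\begin{equation}\label{e:energy}
|v_t|_{p,a}^2\lesssim|x|_{p,a}^2+\int_s^t\Big(|f_r|_{p,a-1/2}^2+\sum_i|g_{i,r}|_{p,a}^2\Big)dr\;.
\end{equation}

Let $v^0$ be the solution with $f=g=0$. The process $(t-s)v^0_t$ solves the equation with zero
initial value, $f=v^0$ and $g=0$. Applying \eqref{e:energy} to it with $a=\alpha+\frac12$ proves
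the first bound for $\beta=\frac12$. The general case follows by interpolation and iteration.

To bound $v^1=v-v^0$ at time $t$, split the forcing over the intervals $[t-2\ell_j,t-\ell_j]$,
where $\ell_j=2^{-j}(t-s)$ and $j\ge1$. By \eqref{e:energy}, the $j$th piece of the solution has
$|\cdot|_{p,\alpha-\sigma}$ norm $O(\ell_j^{1/2}\Theta)$ at time $t-\ell_j$. After that time it is
unforced, so its $|\cdot|_{p,\alpha+\nu}$ norm at time $t$ is
$O(\ell_j^{1/2-\sigma-\nu}\Theta)=O(\ell_j^\nu\Theta)$. Summing over $j$ gives the second bound.

Finally, the equation shows that $v^1$ is $\frac12$-H\"older with values in
$L^p(\Omega;\HH_{\alpha-1})$. Interpolation with the second bound and Kolmogorov's criterion give
continuity in $\HH_\alpha$.
\end{proof}

\subsection{Truncation, the Jacobian and Malliavin differentiability}\label{sec:trunc}

Fix a smooth $\chi\colon\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For
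$M\ge1\vee\|u_0\|$, the \emph{truncated equation} is \eqref{e:Ito} with $\hat N$ and $\hat F_i$
multiplied by $\chi(\|u\|^2/M^2)$. It satisfies Assumption~\ref{ass} with bounds uniform in $M$.
As maps from $\HH$ to $\HH_{-\delta}$ and $\HH_{-\sigma}$, its nonlinearities have bounded
derivatives of all orders. They and their first derivatives are $O(M^{q_0})$ for some $q_0>0$.

By Lemma~\ref{lem:lin} and Banach's fixed point theorem, the truncated equation has a unique
global solution $u^M$, continuous in $\HH$. These solutions agree until they leave the smaller
ball, and so they define the maximal solution $(u,\tau)$. The events
\[
\Omega_M=\Big\{T<\tau,\ \sup_{t\le T}\|u_t\|<M\Big\}
\]
increase to $\{T<\tau\}$. Along $u=u^M$, and with truncated coefficients, consider
\begin{equation}\label{e:var}
dv=\big(\hat Lv+D\hat N(u)v+f\big)dt+\sum_{i=1}^d\big(DF_i(u)v+g_i\big)dB^i\;.
\end{equation}
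This equation is well posed in $\HH$ for the same reason. For $\FF_s$-measurable $x$, we denote
by $J_{t,s}x$ its solution with $v_s=x$ and $f=g=0$. The definitions are consistent as $M$
varies. On $\Omega_M$, the solution, the Jacobian and the brackets along the solution are
unaffected by the truncation. For rough $u_0$ we regard $\cM_T$ as a quadratic form with values
in $[0,\infty]$, since only lower bounds matter.

From here until the end of Section~\ref{sec:taylor} we work with the truncated equation and drop
the superscript $M$. Set
\[
h_M=\tfrac12(T\wedge1)M^{-q_0/\nu}\;,\qquad I_M=[T-h_M,T]\;.
\]
A family of random variables, indexed by $M$ and possibly by times, is called \emph{tempered} if
for every $\alpha$ there is a $q$ such that $|X|_{p,\alpha}\le C_{p,\alpha}M^q$ for all $p\ge2$,
uniformly in the times. It is important that $q$ does not depend on $p$.

\begin{prop}\label{prop:temp}
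The following hold, with constants independent of $M$ and $u_0$.
\begin{enumerate}
\item[(i)] The family $(u_t)_{t\in[T/2,T]}$ is tempered.
\item[(ii)] If $v$ solves \eqref{e:var} on $[s,t]\subset I_M$, then
\[
|v_t|_{p,0}\lesssim|v_s|_{p,0}+\sup_{r\in[s,t]}\Big(|f_r|_{p,0}+\sum_i|g_{i,r}|_{p,0}\Big)\;.
\]
If $v_s$, $f$ and $g$ are tempered, then so is $v$.
\item[(iii)] As a functional of the noise on $I_M$, $u_T$ belongs to $\mathbb D^\infty$. Its
Malliavin derivatives of every order are tempered, and $\cD^i_su_T=J_{T,s}F_i(u_s)$.
\end{enumerate}
If $u_0\in\HH_\infty$, all three statements hold on $[0,T]$, with constants depending on $M$ and
$u_0$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:lin} gives $|u_t|_{p,0}\lesssim M^{q_0\vee1}$. Suppose that a bound of this type
holds in $\HH_\alpha$ for all $p$ and all $t\ge t_0$. Polynomial growth then bounds $\Theta$ by a
power of $M$ that does not depend on $p$. The lemma gives a bound of the same type in
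$\HH_{\alpha+\nu}$ for $t\ge t_1$, where $t_1>t_0$ is arbitrary. Induction proves (i).

For (ii), apply the lemma with $\alpha=0$ on an interval of length $\epsilon h_M$. The terms
$D\hat N(u)v$ and $D\hat F_i(u)v$ contribute at most $C_p\epsilon^\nu\sup_r|v_r|_{p,0}$. This is
absorbed if $\epsilon$ is small, depending on $p$ but not on $M$, and we iterate
$\lceil1/\epsilon\rceil$ times. The bounds in higher norms follow by the bootstrap used for (i),
together with (i) and H\"older's inequality.

For (iii), let $P$ be the spectral projection of $-L$ onto $[0,m]$. Apply $P$ to the coefficients
of \eqref{e:Ito} and start from $Pu_{T-h_M}$. This gives an SDE in the Hilbert space $P\HH$ whose
coefficients have bounded derivatives, so its solution is Malliavin smooth. The bound
\eqref{e:coercive} and the hypotheses on $G_i$ survive the projection. Hence
Lemma~\ref{lem:lin}, (i) and (ii) hold uniformly in $m$.

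A Malliavin derivative taken at times $s_1,\dots,s_k$ solves the projected version of
\eqref{e:var} from time $\max_js_j$. Its initial value and forcing are finite sums of derivatives
of the coefficients, applied to Malliavin derivatives of lower order. By induction and (ii), all
derivatives are tempered, uniformly in $m$. The projected solution and its first derivative
therefore satisfy the unprojected equations up to errors that are $O(1/m)$ in every
$|\cdot|_{p,\alpha}$. The absorption argument of (ii) shows that they converge to $u_t$ and
$J_{t,s}F_i(u_s)$. The uniform bounds and the closedness of $\cD$ give (iii).

If $u_0\in\HH_\infty$, the bootstrap can start at time $0$, and $[0,T]$ is covered by finitely
many intervals of length $h_M$.
\end{proof}

\section{Expansion of the Malliavin derivative}\label{sec:taylor}

Set $B^0_t=t$. For a word $w$ of length $|w|$ in the letters $0,\dots,d$, define recursively
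\[
I_\emptyset(s,t)=1\;,\quad I_{wj}(s,t)=\int_s^tI_w(s,r)\circ dB^j_r\;,\qquad
A_{i,\emptyset}=F_i\;,\quad A_{i,wj}=[A_{i,w},F_j]\;.
\]
Thus $\cA_k=\{A_{i,w}:1\le i\le d,\ |w|\le k\}$.

\begin{prop}\label{prop:taylor}
For every $n\ge1$ there is a $q$ such that, for $1\le i\le d$ and $s\in I_M$,
\[
J_{T,s}F_i(u_s)=\sum_{|w|\le n}A_{i,w}(u_T)I_w(s,T)+\mathcal R^i_s\;,\qquad
|\mathcal R^i_s|_{p,0}\le C_pM^q(T-s)^{(n-1)/2}\;.
\]
\end{prop}

\begin{proof}
Fix $i$ and $s$, and write $A_w=A_{i,w}(u_t)$ and $I_w=I_w(s,t)$. By
Proposition~\ref{prop:temp}, $u_t$ and $J_{t,s}F_i(u_s)$ are continuous semimartingales in every
$\HH_\alpha$, so the Stratonovich chain rule applies. By the definition of the bracket,
\[
dA_w=\sum_{j=0}^d\big(DF_j(u)A_w-A_{wj}\big)\circ dB^j\;.
\]
Let $Y_t=\sum_{|w|\le n}A_wI_w$. Since $dI_{wj}=I_w\circ dB^j$, the terms $A_{wj}I_w$ with
$|w|<n$ cancel, and
\[
dY=\sum_{j=0}^d\big(DF_j(u)Y-E_j\big)\circ dB^j\;,\qquad E_j=\sum_{|w|=n}A_{wj}I_w\;.
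\]
Hence $v_t=J_{t,s}F_i(u_s)-Y_t$ vanishes at $t=s$ and satisfies
$dv=\sum_{j\ge0}(DF_j(u)v+E_j)\circ dB^j$. In It\^o form this is \eqref{e:var} with
\[
g_j=E_j\;,\qquad f=E_0+\tfrac12\sum_{j\ge1}\big(DF_j(u)E_j+E_j'\big)\;,
\]
where $E_j'$ is the coefficient of $dB^j$ in $dE_j$. Every term of $f$ and $g_j$ is a tempered
process multiplied by some $I_w$ with $|w|\ge n-1$. Since
$\|I_w(s,t)\|_{L^p}\lesssim(t-s)^{|w|/2}$, Proposition~\ref{prop:temp}(ii) gives the claim.
\end{proof}

The next lemma is due to Kusuoka and Stroock \cite{KS85,Kus03}. We recall how it follows from
Norris's lemma \cite{Nor86}, in the form given in \cite{Hai11}. Let
$dZ=a\,dt+\sum_jb_j\,dB^j$ on $[0,1]$, where $a$ and $b$ are adapted and their $C^{1/3}$ norms
have all moments. Then there is a universal $r>0$ such that the event
$\{\|Z\|_\infty\le\eps,\ \|a\|_\infty+\|b\|_\infty>\eps^r\}$ has probability $O(\eps^p)$ for
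every $p$, with constants depending only on those moments.

\begin{lem}\label{lem:gram}
For every $n$, the random variable
\[
\mu=\inf_{|c|=1}\int_0^1\Big(\sum_{|w|\le n}c_wI_w(s,1)\Big)^2ds
\]
has negative moments of all orders.
\end{lem}

\begin{proof}
Reversing time reverses the words, so we may consider $Z_c(t)=\sum_wc_wI_w(0,t)$ instead. With
$(\partial_jc)_w=c_{wj}$, we have
\[
dZ_c=\Big(Z_{\partial_0c}+\tfrac12\sum_{j\ge1}Z_{\partial_j^2c}\Big)dt
+\sum_{j\ge1}Z_{\partial_jc}\,dB^j\;.
\]
Call a process small if its supremum is at most a fixed positive power of $\eps$. We discard
events whose probability is $O(\eps^p)$ for every $p$, uniformly in $|c|=1$.

If $\|Z_c\|_{L^2}\le\eps$, then $Z_c$ is small, by interpolation with its H\"older norm. Norris's
lemma shows that $Z_{\partial_jc}$ is small for $j\ge1$, and so is the drift of $Z_c$. A second
application shows that $Z_{\partial_j^2c}$ is small, hence also $Z_{\partial_0c}$. By iteration,
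every $Z_{\partial_{j_1}\cdots\partial_{j_l}c}$ with $l\le n$ is small. The initial values of
these processes are the coordinates of $c$, which contradicts $|c|=1$ for small $\eps$. So
$\sup_{|c|=1}\Prob(\|Z_c\|_{L^2}\le\eps)=O(\eps^p)$. The usual covering argument
\cite[Lem.~2.3.1]{Nua06} moves the infimum over $c$ inside the probability.
\end{proof}

\section{Spectral properties of the Malliavin matrix}\label{sec:spectral}

Let $\cN_M$ be the Malliavin matrix of $u^M_T$ with respect to the noise on $I_M$:
\[
\scal{\cN_M\varphi,\varphi}=\sum_{i=1}^d\int_{I_M}\scal{J_{T,s}F_i(u^M_s),\varphi}^2ds\;.
\]
On $\Omega_M$ we have $\cN_M\le\cM_T$. Both parts of Theorem~\ref{thm:A} follow from the next
inequality, which involves no bracket condition.

\begin{thm}\label{thm:interp}
For every $k\ge0$ and $\theta\in(0,1)$, there are a number $q$ and random variables $R_M$, with
$\|R_M\|_{L^p}\le C_pM^q$ for all $p$, such that almost surely on $\Omega_M$
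\[
Q_k(u_T,\varphi)\le R_M\,\scal{\cN_M\varphi,\varphi}^\theta\qquad\text{for all }\|\varphi\|=1\;.
\]
\end{thm}

\begin{proof}
It is enough to prove this for the truncated equation. Choose $n>k+1$ with
$(2k+2)/(n-1)\le1-\theta$, and write $m=\scal{\cN_M\varphi,\varphi}$. Let $h\le h_M$. Under
Brownian scaling, $I_w$ is homogeneous of degree at most $|w|$ in time. There is therefore a
random variable $\mu_h$ with the law of $\mu$ such that, simultaneously for all $c$,
\[
\int_{T-h}^T\Big(\sum_{|w|\le n}c_wI_w(s,T)\Big)^2ds\ge\mu_h\,h^{2k+1}\sum_{|w|\le k}c_w^2\;.
\]
Take $c_w=\scal{A_{i,w}(u_T),\varphi}$ and sum over $i$. Proposition~\ref{prop:taylor} gives
\[
\mu_hh^{2k+1}Q_k(u_T,\varphi)\le2m+2\rho_h\;,\qquad
\rho_h=\sum_i\int_{T-h}^T\|\mathcal R^i_s\|^2ds\;,
\]
and $\|\rho_h\|_{L^p}\lesssim M^{q'}h^n$ for some $q'$.

Set $h_j=2^{-j}h_M$, $\mu^*=\sum_{j\ge0}h_j/\mu_{h_j}$ and
$\rho^*=\sum_{j\ge0}h_j^{1-n}\rho_{h_j}$. These variables do not depend on $\varphi$. By
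Lemma~\ref{lem:gram}, $\|\mu^*\|_{L^p}\lesssim1$, and $\|\rho^*\|_{L^p}\lesssim M^{q'}$. For
every $j$,
\[
Q_k(u_T,\varphi)\le2\mu^*h_j^{-2k-2}\big(m+\rho^*h_j^{n-1}\big)\;.
\]
If $m=0$, letting $j\to\infty$ gives $Q_k(u_T,\varphi)=0$. If $0<m\le h_M^{n-1}$, choose $j$ with
$h_j^{n-1}\le m<(2h_j)^{n-1}$ to obtain $Q_k(u_T,\varphi)\le C\mu^*(1+\rho^*)m^\theta$. In the
remaining case,
\[
Q_k(u_T,\varphi)\le h_M^{1-n}\sum_{A\in\cA_k}\|A(u_T)\|^2\,m^\theta\;,
\]
and the $A(u_T)$ are tempered.
\end{proof}

\begin{rem}
The exponent $\theta=1$ is not allowed. To see this, take $du=Lu\,dt+f\,dB$, where $L$ has
compact resolvent and $f\in\HH_\infty$ involves infinitely many eigenvectors, and test against
those eigenvectors.
\end{rem}

We use a localised form of integration by parts. Fix a smooth $\psi\colon\R\to[0,1]$ that vanishes
on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$.

\begin{lem}\label{lem:ibp}
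Let $X\in(\mathbb D^\infty)^l$ have Malliavin matrix $\Sigma$. For every $n$ there are $C$ and
$q$, depending only on $n$ and $l$, such that for $\eta\in(0,1]$
\[
\big|\E\big[\psi(\det\Sigma/\eta)\,e^{i\xi\cdot X}\big]\big|
\le C|\xi|^{-n}\eta^{-q}\big(1+\|\cD X\|_{\mathbb D^{n,q}}\big)^q\;.
\]
In particular, the law of $X$ restricted to $\{\det\Sigma>0\}$ is absolutely continuous.
\end{lem}

\begin{proof}
Integrate by parts $n$ times as in \cite[Prop.~2.1.4]{Nua06}, with $\Sigma^{-1}$ replaced by
$\psi(4\det\Sigma/\eta)\Sigma^{-1}$. The two matrices agree in a neighbourhood of the support of
$\psi(\det\Sigma/\eta)$. The second is a smooth function of $\Sigma$ whose derivatives are bounded
by polynomials in $|\Sigma|$ and $1/\eta$, and this gives the estimate. The law of $X$ weighted by
$\psi(\det\Sigma/\eta)$ therefore has a density. Letting $\eta\to0$ proves the last claim.
\end{proof}

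We apply the lemma conditionally on $\FF_{T-h_M}$, with $X=\Pi u^M_T$ and with
$\Sigma=\Pi\cN_M\Pi$ acting on $\Pi\HH$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first claim in (a) follows from Theorem~\ref{thm:interp}, applied for all integers $k$ and
$M$. That theorem also shows that $\det\Sigma>0$ almost surely on
$\Omega_M\cap\{\Pi\VV(u_T)=\Pi\HH\}$. Lemma~\ref{lem:ibp} then gives the second claim.

For (b), take $\theta=\frac12$ and let
\[
E_M=\Omega_M\cap\{\Lambda\ge M^{-1}\}\cap\{R_M\le M^{q+1}\}\;,
\]
with $E_M=\emptyset$ if $M<\|u_0\|$. Markov's inequality gives, for all $p$ and all $M\ge1$,
\begin{equation}\label{e:bad}
\Prob(E_M^c)\le C_pM^{-p}\Big(1+\E\sup_{t\le T}\|u_t\|^p+\E\Lambda^{-p}\Big)\;.
\end{equation}
On $E_M$ we have $\scal{\cN_M\varphi,\varphi}\ge M^{-r}$ for all $\varphi\in\cS$, where $r=2q+4$.
For $\eps\le\frac12$, the choice $M^{-r}=2\eps$ proves \eqref{e:main}.

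Now let $\cS$ contain the unit sphere of $\Pi\HH$, let $l$ be the rank of $\Pi$, and put
$\eta=M^{-rl}$. On $E_M$ we have $X=\Pi u_T$ and $\psi(\det\Sigma/\eta)=1$. By \eqref{e:bad},
Lemma~\ref{lem:ibp} and Proposition~\ref{prop:temp}(iii), for every $n$ there is a $q_n>0$ such
that, for all $p$,
\[
\big|\E e^{i\xi\cdot\Pi u_T}\big|\le C_pM^{-p}+C_nM^{q_n}|\xi|^{-n}\;.
\]
For large $|\xi|$, choose $M=|\xi|^{n/(2q_n)}$ and $p=q_n$. The right hand side becomes
$O(|\xi|^{-n/2})$, so the characteristic function decays faster than any power. All its
derivatives are bounded, because $u_T$ has all moments. By interpolation it is a Schwartz
function, and hence so is the density.
\end{proof}

By \eqref{e:bad}, the constant in \eqref{e:main} depends on $u_0$ only through one moment of
$\sup_t\|u_t\|$ and one moment of $\Lambda^{-1}$.

\section{Backward uniqueness and brackets at the starting point}\label{sec:back}

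\subsection{A discrete convexity estimate}

Write $\omega(h)=\sqrt{h\log(1/h)}$. The following statement is deterministic.

\begin{lem}\label{lem:BU}
Let $S$ be a strongly continuous semigroup of selfadjoint contractions on a Hilbert space. Let
$(U_{t,s})_{0\le s\le t\le T}$ be bounded operators with $U_{t,r}U_{r,s}=U_{t,s}$. Suppose that
\begin{equation}\label{e:close}
\|U_{t,s}-S_{t-s}\|\le K\omega(t-s)
\end{equation}
whenever $t-s$ is small enough. Then $U_{T,0}$ is injective and has dense range.
\end{lem}

\begin{proof}
The family $U^*_{T-s,T-t}$ satisfies the same hypotheses, so it suffices to prove injectivity. Set
$h_n=2^{-n}T$, $\eta_n=K\omega(h_n)$ and $m_n(x)=\|S_{h_n}x\|^2/\|x\|^2$. We only consider $n$ so
large that \eqref{e:close} applies and $\eta_n\le1/200$.

We first analyse one step. Write $S=S_{h_n}$ and $\eta=\eta_n$. Let $\|x\|=1$ and
$m=m_n(x)\ge\frac12$, and let $y=Sx+e$ with $\|e\|\le\eta$. Then $\|y\|\ge\frac12$. Put
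$a=\|(S^2-m)x\|$. Since $\scal{(S^2-m)x,x}=0$, we have $\scal{(S^2-m)Sx,Sx}=a^2$, and so
\[
\|y\|^2\big(m_n(y)-m\big)=\scal{(S^2-m)y,y}\ge a^2-2a\eta-\eta^2\;.
\]
The right hand side is at least $-2\eta^2$, which gives
\begin{equation}\label{e:step1}
m_n(y)\ge m_n(x)-8\eta_n^2\;.
\end{equation}
Moreover, $m_n(y)<m$ forces $a\le3\eta$. As $S\ge0$, we then have
$\|(S-\sqrt m)x\|\le a/\sqrt m\le5\eta$. Since $m_{n+1}(x)=\scal{Sx,x}\ge\sqrt m-5\eta$, we
conclude that
\begin{equation}\label{e:step2}
m_n(y)<m_n(x)\quad\Longrightarrow\quad m_{n+1}(x)\ge\tfrac23\;.
\end{equation}

Now let $x\ne0$ and $x_t=U_{t,0}x$. Start at time $0$ and at a large level $n$ with
$m_n(x)\ge\frac23$. At level $n$, advance from $t$ to $t+h_n$ if $m_n(x_{t+h_n})\ge\frac12$.
Otherwise, remain at $t$ and pass to level $n+1$. At level $n$ the time is always a multiple of
$h_n$, and $x_t\neq0$ at every time visited.

By \eqref{e:step2}, each level begins with $m_n\ge\frac23$. By \eqref{e:step1}, at least
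$\lfloor1/(48\eta_n^2)\rfloor$ steps are made at that level, unless $T$ is reached first. Since
$\eta_n^2\lesssim nh_n$, these steps cover a time of at least $c/n$. The harmonic series
diverges, so $T$ is reached after finitely many steps. Hence $x_T\ne0$.
\end{proof}

\subsection{The Jacobian as a bounded operator}

In the rest of this section, $G_i=0$, $\sigma=0$, $\delta=\frac12$ and $u_0\in\HH_\infty$. We work
with the truncated equation for a fixed $M>\|u_0\|$. Repeated indices are summed from $1$ to $d$.

\begin{prop}\label{prop:flow}
Almost surely, there are operators $U_{t,s}\in\LL(\HH_{1/2})$ satisfying the hypotheses of
Lemma~\ref{lem:BU}, with $S_t=e^{tL}$ and a random $K$. For all $s\le t$ and every
$\FF_s$-measurable $x\in\HH_{1/2}$, we have $U_{t,s}x=J_{t,s}x$ almost surely.
\end{prop}

\begin{proof}
We first solve the noise part of the linearised equation. Fix $\gamma\in(\frac13,\frac12)$, and
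let $B_{t,s}=B_t-B_s$. By Proposition~\ref{prop:temp}, the remainder
$u_t-u_s-F_j(u_s)B^j_{t,s}$ is $O(t-s)$ in every $|\cdot|_{p,1}$. The chaining argument of
\cite[Thm~3.1]{FH20} shows that it is almost surely $O((t-s)^{2\gamma})$ in $\HH_1$.

Consider the Banach algebra $\mathfrak A=\LL(\HH)\cap\LL(\HH_1)$, which embeds into
$\LL(\HH_{1/2})$ by interpolation. The paths $V^i_t=DF_i(u_t)$ and
$V^{ij}_t=D^2F_i(u_t)(F_j(u_t),\cdot)$ are $\gamma$-H\"older in $\mathfrak A$, and
$V^i_t-V^i_s=V^{ij}_sB^j_{t,s}+O((t-s)^{2\gamma})$. Set
\[
\Xi_{t,s}=\id+V^i_sB^i_{t,s}+\big(V^{ij}_s+V^i_sV^j_s\big)\int_s^tB^j_{r,s}\,dB^i_r\;.
\]
Chen's relation gives $\|\Xi_{t,s}-\Xi_{t,r}\Xi_{r,s}\|_{\mathfrak A}\lesssim(t-s)^{3\gamma}$.
Since $3\gamma>1$, the noncommutative sewing lemma \cite{FPM08} applies. It states that the
products of $\Xi$ along finer and finer partitions converge to a family $\Gamma$ with
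$\Gamma_{t,r}\Gamma_{r,s}=\Gamma_{t,s}$ and
$\|\Gamma_{t,s}-\Xi_{t,s}\|_{\mathfrak A}\lesssim(t-s)^{3\gamma}$.

The process $Y_t=\Gamma_{t,s}x$ is adapted and solves $dY=V^iY\,dB^i$ as a rough integral equation
for the It\^o lift of $B$. It therefore solves the It\^o equation \cite[Prop.~5.1]{FH20}. By
L\'evy's modulus of continuity,
\begin{equation}\label{e:Gamma}
\|\Gamma_{t,s}-\id\|_{\mathfrak A}\lesssim\omega(t-s)
\end{equation}
for small $t-s$. In particular, every $\Gamma_{t,s}$ is invertible in $\mathfrak A$.

Next, write $\Gamma_r=\Gamma_{r,s}$ and consider the random equation
\[
\dot z_r=\Gamma_r^{-1}\big(L+D\hat N(u_r)\big)\Gamma_rz_r\;,\qquad z_s=x\in\HH_{1/2}\;,
\]
in the space $\mathcal X=C([s,t];\HH_{1/2})\cap L^2([s,t];\HH_1)$, where $h=t-s$ is small.
Differentiating $\|z\|_{1/2}^2$ shows that the solution of $\dot z=Lz+f$ satisfies
$\|z\|_{\mathcal X}\lesssim\|x\|_{1/2}+\|f\|_{L^2\HH}$. By \eqref{e:Gamma},
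\[
\big\|(\Gamma^{-1}L\Gamma-L)z\big\|_{L^2\HH}\lesssim\omega(h)\|z\|_{\mathcal X}\;,\qquad
\big\|\Gamma^{-1}D\hat N(u)\Gamma z\big\|_{L^2\HH}\lesssim h^{1/2}\|z\|_{\mathcal X}\;.
\]
The second bound is where $\delta\le\frac12$ is used. A Neumann series now gives a unique
solution, with $\|z_t-S_hx\|_{1/2}\lesssim\omega(h)\|x\|_{1/2}$. Restarting the equation extends
the solution to $[s,T]$.

Define $U_{t,s}x=\Gamma_{t,s}z_t$. Uniqueness gives $U_{t,r}U_{r,s}=U_{t,s}$, and the last estimate
together with \eqref{e:Gamma} gives \eqref{e:close}. Uniqueness also shows that $z$ is adapted. As
$z$ is absolutely continuous in $\HH$, the product rule shows that $\Gamma z$ solves \eqref{e:var}
with $f=g=0$. Hence it equals $J_{\cdot,s}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Truncation does not change $\VV(u_0)$, so it is enough to treat the truncated equation. By
Proposition~\ref{prop:temp}, $\cM_T$ is then a bounded selfadjoint operator, and we must show that
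it is injective. The null sets discarded below do not depend on $\varphi$.

Let $\cM_T\varphi=0$, and let $t\in(0,T)$ be rational. For almost every $s<t$ we have
$J_{T,s}F_i(u_s)=U_{T,t}J_{t,s}F_i(u_s)$. The bounded functional $\scal{U_{T,t}\,\cdot\,,\varphi}$
on $\HH_{1/2}$ therefore annihilates $J_{t,s}F_i(u_s)$ for almost every $s<t$.
Assumption~\ref{ass} also holds with $\HH_{1/2}$ as the base space. Theorem~\ref{thm:A}(a), applied
in that space at time $t$, gives $\scal{U_{T,t}A(u_t),\varphi}=0$ for every bracket $A$. As
$t\to0$,
\[
U_{T,0}A(u_0)-U_{T,t}A(u_t)=U_{T,t}\big(U_{t,0}A(u_0)-A(u_t)\big)\to0\;.
\]
Hence $\varphi$ is orthogonal to $U_{T,0}\VV(u_0)$.

The map $x\mapsto J_{T,0}x$ is continuous from $\HH$ to $L^2(\Omega;\HH)$. For each $x$ in a
countable dense subset of $\HH_{1/2}$, we can therefore choose deterministic $x_n\in\VV(u_0)$ such
that $U_{T,0}x_n\to U_{T,0}x$ in $\HH$ almost surely. It follows that $\varphi$ is orthogonal to
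the range of $U_{T,0}$. By Lemma~\ref{lem:BU} this range is dense in $\HH_{1/2}$, so $\varphi=0$.

Finally, $u_T\in\mathbb D^\infty$ by the last statement of Proposition~\ref{prop:temp}, and
$\Pi\cM_T\Pi$ is almost surely invertible on $\Pi\HH$. Lemma~\ref{lem:ibp} gives absolute
continuity.
\end{proof}

\section{Counterexamples}\label{sec:counter}

On finite-dimensional components we take $L=-1$ and compensate for this in $N$. We write
$(a\otimes b)x=a\scal{b,x}$.

\subsection{Drifts of order larger than one half}

\begin{lem}\label{lem:extinct}
Let $\delta\in(\frac12,1)$. There are a selfadjoint operator $L\le-1$ with compact resolvent on a
Hilbert space $\KK$, a vector $f\neq0$, and operators $W(t)$, $t\in\R$, with the following
properties.
\begin{enumerate}
\item[(i)] For every $\alpha$, both $W$ and $W^*$ are smooth functions with values in
$\LL(\KK_\alpha,\KK_{\alpha-\delta})$, and they are constant on each side of $[0,1]$.
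\item[(ii)] The equation $\dot w=(L+W(t))w$ has a solution, smooth in every $\KK_\alpha$, which is
a nonzero multiple of $f$ for $t\le0$ and vanishes for $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\epsilon=\delta-\frac12$, $h_n=n^{-1-\epsilon}$ and $b_n=n^{2\delta}$, so that
$b_nh_n=n^\epsilon$. Fix $n_0$ with $n_0^\epsilon\ge2$ and $\sum_{n>n_0}h_n<1$. Define times by
$t_{n_0+1}=0$ and $t_{n+1}=t_n+h_n$ for $n\ge n_0$. They increase to some $t_\infty<1$.

Let $m_{n_0}=0$ and $m_n=\lfloor\log n\rfloor$ for $n>n_0$. Take
$\KK=\bigoplus_{n\ge n_0}\R^{m_n+1}$, with $L=-n^2$ on the $n$th block. On that block, let $f_n$ be
the first basis vector, and let $Z_n$ be the nilpotent shift sending each basis vector to the next.
The operator $W_0=\bigoplus_nb_nZ_n$ and its adjoint map $\KK_\alpha$ boundedly to
$\KK_{\alpha-\delta}$. For $s\ge0$, the function
\[
p_n(s)=\|e^{sb_nZ_n}f_n\|=\Big(\sum_{j\le m_n}\frac{(b_ns)^{2j}}{j!^2}\Big)^{1/2}
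\]
is nondecreasing, and it satisfies $p_n(1/b_n)\le e$ and $p_n(2s)\le2^{m_n}p_n(s)\le np_n(s)$.
Since $p_n(h_n/2)\ge(n^\epsilon/(2m_n))^{m_n}$ for $n>n_0$, the numbers
$\theta_n=p_n(h_n/2)^{-1/2}\le1$ decay faster than any power of $n$.

Define
\[
w_n(t)=c_ne^{(t-t_n)(b_nZ_n-n^2)}f_n\;,\qquad c_{n_0}=1\;,\quad c_n=\theta_n\|w_{n-1}(t_n)\|\;.
\]
Each $w_n$ solves $\dot w=(L+W_0)w$. Its norm is nonincreasing because $b_n\le n^2$, so
$c_n\le\theta_nc_{n-1}$. For $n>n_0$ and $t\in[t_n,t_{n+1}]$, we have
$t-t_{n-1}\in[h_{n-1},2h_{n-1}]$ and $(2n-1)(t-t_n)\le2$. It follows that
\[
\frac{\theta_np_n(t-t_n)}{e^2n}\le\frac{\|w_n(t)\|}{\|w_{n-1}(t)\|}\le\theta_np_n(t-t_n)\;.
\]
Thus $\|w_n\|\le e\theta_n\|w_{n-1}\|$ on $[t_n,t_n+1/b_n]$, while
$\|w_{n-1}\|\le e^2n\theta_n\|w_n\|$ on $[t_n+h_n/2,t_{n+1}]$. These two intervals have disjoint
interiors.

Using rescaled copies of one smooth step function, let $\chi_n$ rise from $0$ to $1$ inside the
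first interval, and let $\psi_n$ fall from $1$ to $0$ inside the second. On $[t_n,t_{n+1}]$, set
\[
w=\psi_nw_{n-1}+\chi_nw_n\;,\qquad
W=W_0+\dot\chi_n\frac{w_n\otimes w_{n-1}}{\|w_{n-1}\|^2}
+\dot\psi_n\frac{w_{n-1}\otimes w_n}{\|w_n\|^2}\;.
\]
Distinct blocks are orthogonal, so $\dot w=(L+W)w$. Each time derivative, and each change of the
index $\alpha$, costs only a power of $n$. Hence $w$, $W-W_0$ and $(W-W_0)^*$, with all their
derivatives, are smaller than any power of $1/n$ on $[t_n,t_{n+1}]$, in every $\KK_\alpha$ or
$\LL(\KK_\alpha)$. They extend smoothly by zero to $t\ge t_\infty$. For $t\le0$ take $W=W_0$ and
$w=w_{n_0}$, and let $f=f_{n_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Let $\HH=\R\oplus\KK$. Choose an orthonormal basis $(e_k)_{k\ge0}$ of $\KK$ and put
$g(y)=\sum_k\frac{y^k}{k!}e^Le_k$. Let $\phi$ be smooth, equal to $1$ near $0$ and supported in
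$[-\frac12,\frac12]$. Consider
\[
dy=dt+\phi(y)\circ dB^1\;,\qquad dv=\big(L+W(2-y)^*\big)v\,dt+\phi(y)g(y)\,dB^2\;,
\]
started at $0$. Assumption~\ref{ass} holds with $\sigma=0$ and the given $\delta$. Solutions are
global because the second equation is linear in $v$. Near the origin $F_1=\partial_y$, so repeated
brackets of $F_2$ with $F_1$ produce $g^{(k)}(0)=e^Le_k$ there, up to sign. As $e^L$ has dense
range, H\"ormander's condition holds at $0$.

Let $T=3$. The event $\{y_T\ge2\}$ has positive probability by the support theorem. Once $y$
reaches $1$, it moves at unit speed and the noise no longer acts. From then on,
$\scal{v_t,w(2-y_t)}$ is constant by Lemma~\ref{lem:extinct}, and its value is zero because
$w(1)=0$. On $\{y_T\ge2\}$, the vector $w(2-y_T)$ is a nonzero multiple of $f$. Hence
$\scal{v_T,f}=0$ on this event.
\end{proof}

\subsection{Unbounded densities}

In the next example, a rare excursion of the noise carries an almost unforced mode onto the
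observed one.

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Let $\HH=\R^2\oplus\ell^2(\mathbb N_0)$, with $Le_j=-(j+1)e_j$. Let $\phi$ be smooth and supported
in $(-\frac14,\frac14)$, with $\int\phi=\pi/2$. Let $\zeta\colon\R\to[0,1]$ be smooth, supported in
$(-\frac13,\frac13)$ and equal to $1$ on $[-\frac14,\frac14]$. Put
$Z_k=e_k\otimes e_{k+1}-e_{k+1}\otimes e_k$ and $P_k=e_k\otimes e_k$, and define
\begin{gather*}
V(x)=\sum_{1\le j\le n}\zeta(x_1-n)\phi(x_2-j)Z_{n-j}\;,\qquad
E(x)=\sum_{1\le j\le n}\zeta(x_1-n)\zeta(x_2-j)P_{n-j+1}\;,\\
g(z)=\sum_{j\ge0}e^{-z^4+jz-j^4}e_j\;.
\end{gather*}
The first two sums run over both $j$ and $n$, and at most one term is nonzero at each $x$. Note
that $\scal{g(z),e_j}\le e^{1-(z^4+j^4)/2}$. With $x=(B^1,B^2)$, $v_0=0$ and
$\chi_K=\chi(\|v\|^2/K^2)$, consider
\[
dv=\big(L+\chi_KE(x)\big)v\,dt+\chi_KV(x)v\circ dB^2+e^{-x_1^4}e_0\,dB^3+g(x_1)\,dB^4\;.
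\]
The coefficients lie in $\PP_0$ and have bounded derivatives on $\HH$, so the solution has all
moments. Brackets of $F_4$ with $F_1=\partial_{x_1}$ give all derivatives of $g$ at $x_1$. If
$\varphi$ is orthogonal to all of them, the entire function $\sum_j\varphi_je^{-j^4}e^{jz}$
vanishes, so $\varphi=0$. Together with $F_1$ and $F_2$, this proves H\"ormander's condition
everywhere. By Theorem~\ref{thm:A}(a), $\scal{v_2,e_0}$ has a density.

Let $\mathcal E_n$ be the event that $|x_2|\le\frac12$ on $[0,1]$, that $|x_1-n|\le\frac14$ on
$[1,2]$, and that $x_2(2)\ge n+1$. Then $\Prob(\mathcal E_n)\ge e^{-cn^2}$. Condition on a path $x$
in $\mathcal E_n$, and first replace $\chi_K$ by $1$, so that $v$ is a centred Gaussian process.
On $[0,1]$ we have $V=E=0$, so $\scal{v_1,e_n}$ has variance at most $e^{2-n^4}$.

Let $O(z)$ solve $O'=V(n,z)O$ with $O(0)=\id$. As $z$ crosses the support of $\phi(\cdot-j)$, it
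performs a quarter turn in the plane of $e_{n-j}$ and $e_{n-j+1}$. On that support, $L+E$ is a
multiple of the identity in this plane. Outside these supports, $O$ is a signed permutation of the
basis. Hence $O^{-1}(L+E)O$ is always diagonal and nonpositive, and $O(z)e_n=e_0$ for $z\ge n+1$.

On $[1,2]$, the process $\tilde v=O(x_2)^{-1}v$ therefore solves an equation with this diagonal
drift and with additive noise of norm $O(e^{-(n-1)^4/2})$. Also $\tilde v_1=v_1$. It follows that
$\scal{v_2,e_0}=\scal{\tilde v_2,e_n}$ has variance $O(e^{-(n-1)^4})$.

Since $V$ is antisymmetric and $L+E\le0$, It\^o's formula bounds the conditional expectation of
$\sup_{t\le2}\|v_t\|^2$ by a constant that does not depend on $x$. Fix $K$ so large that the cutoff
is inactive with conditional probability at least $\frac34$. For the equation with cutoff,
Chebyshev's inequality then gives
\[
\Prob\big(|\scal{v_2,e_0}|\le Ce^{-(n-1)^4/2}\big)\ge\tfrac12e^{-cn^2}\;.
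\]
The density is therefore unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(c)]
In $\R^3$, started at $(y,x,v)=(0,1,0)$, consider
\[
dy=dB^1\;,\qquad dx=y^4x\,dt+dB^2\;,\qquad dv=-x^2v\,dt+dB^3\;.
\]
Given $(y,x)$, the variable $v_T$ is centred Gaussian with variance
$\Sigma=\int_0^T\exp(-2\int_s^Tx_r^2\,dr)\,ds$. Its density tends to $\E(2\pi\Sigma)^{-1/2}$ at the
origin. For $r\ge1$, the event that $y\ge r$ on $[T/4,T]$ has probability at least $e^{-cr^2}$. We
have
\[
x_t=e^{\int_0^ty^4}\Big(1+\int_0^te^{-\int_0^sy^4}dB^2_s\Big)\;.
\]
Given $y$, the stochastic integral is a time-changed Brownian motion whose clock is at most $T$.
It stays above $-\frac12$ with probability at least $c(T)>0$. On the intersection of these two
events, $x\ge\frac12e^{Tr^4/4}$ on $[T/2,T]$, so $\Sigma^{-1/2}\gtrsim e^{Tr^4/4}$. Letting
$r\to\infty$ gives $\E\Sigma^{-1/2}=\infty$.
\end{proof}

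\section{Examples}\label{sec:ex}

We use the following observation from \cite{HM11}. Suppose that the constant vector fields in the
linear span of $\bigcup_k\cA_k$ are dense in $\HH$, and let
$\cS=\{\|\varphi\|=1,\ \|\Pi\varphi\|\ge a\}$ with $a\in(0,1)$. Choose an orthogonal projection $P$
onto the span of finitely many of these fields, with $\|\Pi(\id-P)\|\le a/2$. For large $k$ and
$\varphi\in\cS$,
\[
Q_k(u,\varphi)\gtrsim\|P\varphi\|^2\ge a^2/4\;.
\]
In this situation, Theorem~\ref{thm:A}(b) requires only the moments of $\sup_t\|u_t\|$.

\subsection{Navier--Stokes equations with transport noise}

On $\T^2=(\R/2\pi\mathbb Z)^2$, let $\HH$ be the space of mean-zero $L^2$ functions and let $K$ be
the Biot--Savart operator. Consider the vorticity equation
\[
dw=(\Delta w-Kw\cdot\nabla w)\,dt+\sum_{i=1}^4f_i\,dB^i
+\sum_{j=5}^d(\xi_j\cdot\nabla w+c_jw)\circ dB^j\;.
\]
The $f_i$ are $\sin x_1$, $\cos x_1$, $\sin(x_1+x_2)$ and $\cos(x_1+x_2)$. The $\xi_j$ are
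arbitrary smooth divergence-free vector fields, and $c_j\in\R$.

The operators $G_j=\xi_j\cdot\nabla+c_j$ satisfy Assumption~\ref{ass} by the usual commutator
estimate in Sobolev spaces. The nonlinearity $-\nabla\cdot(wKw)$ belongs to $\PP_\delta$ for every
$\delta>\frac12$. Both transport terms conserve $\|w\|$, so It\^o's formula gives global existence
and all moments of $\sup_{t\le T}\|w_t\|$. By \cite{HM06}, iterating $f\mapsto[[f,F_0],f_i]$ and
taking linear combinations produces every mean-zero trigonometric polynomial. Consequently
\eqref{e:main} holds, and every finite-dimensional projection of $w_T$ has a Schwartz density, for
all $w_0\in\HH$ and $T>0$.

\subsection{Ginzburg--Landau equations}

The last example of \cite{GH19} is the It\^o equation
\[
du=(\Delta u+u-u^3)\,dt+(\sin x+u\cos x)\,dB^1+(\cos x-u\sin x)\,dB^2
\]
in $\HH=H^1(\T)$, where we take $L=\Delta-1$. As shown there, the brackets of $F_1$ and $F_2$ span
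all trigonometric polynomials. The noise is affine and $\scal{u^3,u}_{H^1}\ge0$, so
$\sup_{t\le T}\|u_t\|$ has all moments. Thus \eqref{e:main} and the smoothness of all
finite-dimensional projections hold with no further hypothesis.

Now remove the additive part of the noise:
\[
du=(\Delta u+u-u^3)\,dt+u\cos x\circ dB^1+u\sin x\circ dB^2\;.
\]
All brackets vanish at $u=0$, so H\"ormander's condition does not hold everywhere. Take
$\HH=H^{1/4}(\T)$. The embeddings $H^{1/4}\subset L^4$ and $L^{4/3}\subset H^{-1/4}$, together with
the algebra property of $H^s$ for $s>\frac12$, show that $u\mapsto u^3$ belongs to $\PP_{1/2}$.
Solutions with smooth initial data are global by the same $H^1$ estimate.

Three brackets with fields of the form $u\mapsto gu$ annihilate the linear part of $F_0$, and each
bracket multiplies the cubic part by $\pm2g$. Since $\cos^2x+\sin^2x=1$, it follows that $\VV(u)$
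contains $pu^3$ for every trigonometric polynomial $p$.

Let $u_0$ be smooth with finitely many zeros. The closure of $\VV(u_0)$ then contains every smooth
function that vanishes near these zeros, and such functions are dense in $H^{1/4}$. By
Theorem~\ref{thm:B}, every finite-dimensional projection of $u_T$ has a density, for every $T>0$.

\begin{thebibliography}{GHN21}
\small
\bibitem[AN67]{AN67} S.~Agmon and L.~Nirenberg. Lower bounds and uniqueness theorems for solutions
of differential equations in a Hilbert space. \emph{Comm. Pure Appl. Math.} 20 (1967).
\bibitem[BGV25]{BGV25} A.~Blessing and M.~Ghani Varzaneh. An integrable bound for semilinear rough
partial differential equations with unbounded diffusion coefficients. arXiv:2503.04415.
\bibitem[BM07]{BM07} Y.~Bakhtin and J.~C. Mattingly. Malliavin calculus for infinite-dimensional
systems with additive noise. \emph{J. Funct. Anal.} 249 (2007).
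\bibitem[BN08]{BN08} Z.~Brze\'zniak and M.~Neklyudov. Backward uniqueness and the existence of the
spectral limit for some parabolic SPDEs. arXiv:0806.0616.
\bibitem[BR16]{BR16} V.~Barbu and M.~R\"ockner. Backward uniqueness of stochastic parabolic like
equations driven by Gaussian multiplicative noise. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem[BT73]{BT73} C.~Bardos and L.~Tartar. Sur l'unicit\'e r\'etrograde des \'equations
paraboliques et quelques questions voisines. \emph{Arch. Rational Mech. Anal.} 50 (1973).
\bibitem[BT05]{BT05} F.~Baudoin and J.~Teichmann. Hypoellipticity in infinite dimensions and an
application in interest rate theory. \emph{Ann. Appl. Probab.} 15 (2005).
\bibitem[FH20]{FH20} P.~K. Friz and M.~Hairer. \emph{A Course on Rough Paths}. Second edition,
Springer, 2020.
\bibitem[FP10]{FP10} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional
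processes. \emph{Bernoulli} 16 (2010).
\bibitem[FPM08]{FPM08} D.~Feyel, A.~de La Pradelle and G.~Mokobodzki. A non-commutative sewing
lemma. \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem[GH19]{GH19} A.~Gerasimovi\v cs and M.~Hairer. H\"ormander's theorem for semilinear SPDEs.
\emph{Electron. J. Probab.} 24 (2019). arXiv:1811.06339.
\bibitem[GHN21]{GHN21} A.~Gerasimovi\v cs, A.~Hocquet and T.~Nilssen. Non-autonomous rough
semilinear PDEs and the multiplicative sewing lemma. \emph{J. Funct. Anal.} 281 (2021).
\bibitem[GVR23]{GVR23} M.~Ghani Varzaneh and S.~Riedel. An integrable bound for rough stochastic
partial differential equations with applications to invariant manifolds and stability.
arXiv:2307.01679.
\bibitem[Hai11]{Hai11} M.~Hairer. On Malliavin's proof of H\"ormander's theorem.
\emph{Bull. Sci. Math.} 135 (2011).
\bibitem[HM06]{HM06} M.~Hairer and J.~C. Mattingly. Ergodicity of the 2D Navier--Stokes equations
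with degenerate stochastic forcing. \emph{Ann. of Math.} 164 (2006).
\bibitem[HM11]{HM11} M.~Hairer and J.~C. Mattingly. A theory of hypoellipticity and unique
ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.} 16 (2011).
\bibitem[KR81]{KR81} N.~V. Krylov and B.~L. Rozovskii. Stochastic evolution equations.
\emph{J. Soviet Math.} 16 (1981).
\bibitem[KS85]{KS85} S.~Kusuoka and D.~Stroock. Applications of the Malliavin calculus, II.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985).
\bibitem[Kus03]{Kus03} S.~Kusuoka. Malliavin calculus revisited.
\emph{J. Math. Sci. Univ. Tokyo} 10 (2003).
\bibitem[LLL26]{LLL26} Q.~Lin, R.~Liu and K.~Lu. Spectral gap for the stochastic primitive
equations under degenerate Brownian forcing. arXiv:2610.05814.
\bibitem[Mil74]{Mil74} K.~Miller. Nonunique continuation for uniformly parabolic and elliptic
equations in self-adjoint divergence form with H\"older continuous coefficients.
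\emph{Arch. Rational Mech. Anal.} 54 (1974).
\bibitem[MP06]{MP06} J.~C. Mattingly and \'E.~Pardoux. Malliavin calculus for the stochastic 2D
Navier--Stokes equation. \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem[NO19]{NO19} J.~A. de Nascimento and A.~Ohashi. Existence of densities for stochastic
evolution equations driven by fractional Brownian motion. arXiv:1902.08106.
\bibitem[Nor86]{Nor86} J.~Norris. Simplified Malliavin calculus. \emph{S\'eminaire de
Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986.
\bibitem[Nua06]{Nua06} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second
edition, Springer, 2006.
\bibitem[Pli63]{Pli63} A.~Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order
differential equation. \emph{Bull. Acad. Polon. Sci.} 11 (1963).
\bibitem[PSR26]{PSR26} S.~Punshon-Smith and T.~Rosati. Unique ergodicity of projective cocycles
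over the 2D stochastic Navier--Stokes equations. arXiv:2609.01697.
\end{thebibliography}

\end{document}
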